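\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\En}{\mathcal E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Cluster localization in the Bose-Hubbard model: a proof of ergodicity breaking at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of short Bose-Hubbard chains suggest an inverted mobility edge, with localized states at high energy. We prove high-energy localization for arbitrarily long chains, at any fixed filling and any repulsion. A single-site cluster of bosons appears exactly at the infinite-temperature energy density, as conjectured by Huveneers and Theil, and stays in place for a time exponential in its size. In the upper half of the spectral range it never moves: arbitrarily weak random disorder pins the cluster in every one of exponentially many eigenstates, and level repulsion is absent. In a purely quasiperiodic potential of any amplitude, typical initial states at these energies keep their cluster on a vanishing fraction of the lattice for all times. No assumption on level statistics is made.
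\end{abstract}

\maketitle

Many-body localization (MBL) has been proved in only a few settings. For strongly disordered spin chains the proofs assume limited level attraction or use singular distributions of the couplings \cite{Imbrie,Borgnia}, or else concern the bottom of the spectrum \cite{Droplet}. Localization in only a part of the spectrum is more delicate still. It has been argued to be unstable in local models \cite{DeRoeck}, although a solvable counterexample was recently proposed \cite{Tu}. Yin, Nandkishore and Lucas proved that all low-energy eigenstates of certain error-correcting-code Hamiltonians are localized \cite{Yin}, but these models are not geometrically local.

Experiments with bosons in quasiperiodic optical lattices resolve the occupation of each site \cite{Lukin,Rispoli}. For that setting Yao and Zakrzewski \cite{Yao} found, from level statistics and transport on at most twelve sites, that states of higher energy localize at weaker disorder. Such an inverted edge is also seen with random potentials \cite{Sierant,Singh,Hopjan}, and has been linked numerically to immobile clusters of bosons \cite{Chen} (see \cite{Review} for a review). These studies cannot tell what survives at large sizes and infinite times.

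Rigorous results for bosons are of two kinds. At high density, transport is slower than any power of the inverse density \cite{Bols}, which is a statement about finite times. In equilibrium, Gibbs states do not reach above the infinite-temperature energy density \cite{Cherny}. Huveneers and Theil \cite{HT} proved that, without tunneling, the excess energy then condenses on one site, as it does in classical lattices \cite{Classical}. They conjectured the same threshold for nonzero tunneling. Here we establish that threshold, bound the lifetime of the cluster, and prove that at high energies ergodicity is broken for all times.

We consider $N=\rho L$ bosons on an open chain of $L$ sites,
\begin{equation}
H=T+H_0,\qquad T=-J\sum_{i=1}^{L-1}(b_i^\dagger b_{i+1}+{\rm h.c.}),\qquad
H_0=\frac U2\sum_{i=1}^L n_i(n_i-1)+\sum_{i=1}^L\mu_in_i ,
\end{equation}
with fixed $\rho,U,J>0$ and $|\mu_i|\le\bar W$. Reference \cite{Yao} has $\rho=1$ and $\mu_i=W\cos\varphi_i$, where $\varphi_i=2\pi\beta i+\phi$. For a Fock state $n$, let $\En(n)=\langle n|H|n\rangle$ and $n_*=\max_in_i$. Let $X(n)$ be the fullest site, with $X=0$ in case of a tie, and let $R_j$ project on $X=j$. Both $n_*$ and $X$ can be read from a single snapshot. We write ${\rm Prob}_{n,t}$ for measurement probabilities in the state $e^{-iHt}|n\rangle$.

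Energies above the infinite-temperature value are parametrized as
\begin{equation}
E(m)=E_\infty+\frac U2m^2,\qquad E_\infty=U\rho^2L+\rho\sum_i\mu_i,\qquad
c_0\sqrt L\le m\le(1-c_0)N,
\label{Em}
\end{equation}
where $c_0>0$ is arbitrary but fixed. Finite energy densities correspond to $m\propto\sqrt L$. Since $E_{\min}=O(N)$ and $E_{\max}=UN^2/2+O(N)$, a fixed value of the relative energy $\epsilon=(E-E_{\min})/(E_{\max}-E_{\min})$ used in \cite{Yao} corresponds to $m=\sqrt\epsilon N+O(1)$. We put
\[
F(m)=\{n:\En(n)\ge E(m)\},\qquad \lambda=\ln(1+1/\rho),\qquad
\Nn=\binom{N-\lceil m\rceil+L-1}{L-1}.
\]
All statements hold for sufficiently large $L$. Constants $c,C>0$ may depend on the fixed parameters, but not on $L$, $m$ or $t$. Complete proofs are in the Supplementary material.

We begin with the onset of the cluster.

\begin{theorem}\label{t1}
(a) Fix $\eta\in(0,1)$. There are $\Nn e^{o(m)}$ eigenstates above $E(m)$, and all but a fraction $e^{-cm}$ of them lie below $E((1+\eta)m)$. In the uniform mixture of the eigenstates above $E(m)$,
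\[
{\rm Prob}(|n_*-m|>\eta m)\le e^{-cm}.
\]
(b) For $E_{\min}\le E\le E_\infty$, the uniform mixture of the eigenstates with energy at most $E$ has $\langle\sum_in_i^4\rangle\le CL$.
\end{theorem}

In these microcanonical ensembles $n_*/\sqrt L$ therefore tends to zero below $E_\infty$, and to $\sqrt{2(E-E_\infty)/(UL)}$ above it. This is the threshold conjectured in \cite{HT}, and it holds for every $J/U$.

Can the cluster move? To change the fullest site, the system must pass through a configuration in which two sites are almost equally occupied. To store the same energy, the two need $\sqrt2\,m$ bosons in total. The additional $(\sqrt2-1)m$ bosons come from the surrounding gas, and each costs an entropy of at least $\lambda$. An entropic barrier for the transfer of a condensate was recently proved for a classical Brownian dynamics \cite{AS}. For the unitary quantum dynamics we obtain the following bound.

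\begin{theorem}\label{t2}
Fix $0<\eta<\sqrt2-1$ and let $t_*=\exp[(\sqrt2-1-\eta)\lambda m]$. On average over $n\in F(m)$,
\[
\sup_{|t|\le t_*}{\rm Prob}_{n,t}\big(X\ne X(n)\big)\le e^{-cm}.
\]
At any time $t$, the average of ${\rm Prob}_{n,t}(|n_*-m|>\eta m)$ is also at most $e^{-cm}$.
\end{theorem}

The lifetime is thus at least $e^{c\sqrt L}$ at finite energy density above the threshold, and at least $e^{cL}$ at any fixed $\epsilon\in(0,1)$.

When $\sqrt2\,m>N$, that is for $\epsilon>1/2$, there are not enough bosons for this process. The classical energy surface then falls apart \cite{Arezzo}, and the cluster can only tunnel. As in the Bose-Hubbard dimer \cite{Bernstein}, the amplitude is of order $N^{-cN}$. At fixed filling the Hilbert space dimension is only $e^{CN}$. Tunneling is therefore far weaker than the mean level spacing, however well the remaining bosons thermalize. This lets us use the barrier-and-detuning strategy of \cite{Yin} in a local model with no small parameter.

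\begin{theorem}\label{t3}
Fix $\epsilon\in(1/2,1)$, and let $m=\sqrt\epsilon N$ and $a=(2\epsilon-1)/4$. Let $\mu_i=\mu_i^0+\xi_i$, where $\mu^0$ is any bounded potential and the $\xi_i$ are independent and uniform on $[-w,w]$, with $e^{-N}\le w\le C$. With probability at least $1-e^{-N}$, (a) and (b) hold.

(a) For every normalized eigenstate $\psi$ above $E(m)$ there is a site $j\ge1$ with
\[
\|(1-R_j)\psi\|\le C^NN^{-aN}.
\]
Every site occurs in this way in every subinterval of $[E(m),E_{\max}]$ of width $CN$.

(b) For every $n\in F(m)$, with $j=X(n)$,
\[
\sup_{t\in\mathbb R}\|(1-R_j)e^{-iHt}|n\rangle\|\le C^NN^{-aN/2},\qquad
\inf_{t\in\mathbb R}\langle n_j(t)\rangle\ge\epsilon N-C .
\]

(c) For fixed $w>0$ and $e^{-N}\le s\le1$, the mean number of pairs of levels above $E(m)$ that differ by at most $s/\Nn$ is at least $s\,\Nn e^{-o(N)}$.
\end{theorem}

Part (a) violates eigenstate thermalization, since states whose relative energies differ by $O(1/N)$ hold most of the bosons on different sites. Part (c) concerns the spectral diagnostic of \cite{Yao}. Up to factors $e^{o(N)}$, the number of such pairs is $s\Nn$ for Poisson statistics and $s^2\Nn$ for the Gaussian orthogonal ensemble. Taking $s$ exponentially small excludes the latter. The value $1/2$ cannot be lowered in (b), as shown after the proof.

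Theorem \ref{t3} covers a quasiperiodic lattice with exponentially small random imperfections. The exactly quasiperiodic model is harder, because a single phase must detune exponentially many levels, which do not depend on it monotonically. We show that, for most phases, two levels can be resonant only if they have nearly the same derivative with respect to the phase. This derivative then acts as a conserved quantity.

\begin{theorem}\label{t4}
Let $\mu_i=W\cos\varphi_i$ with any $W>0$. Take either

(i) $g_i=\sin\varphi_i$, any $\beta$ and almost every $\phi$, or

(ii) $g_i=(i/L)\sin\varphi_i$, any $\phi$ and almost every $\beta$.

\noindent Fix $\epsilon\in(1/2,1)$ and $\chi\in(0,1)$, and let $m=\sqrt\epsilon N$. For all large $L$, every site $j$ and every $t\in\mathbb R$, on average over $n\in F(m)$ with $X(n)=j$,
\[
{\rm Prob}_{n,t}\big(X=0\ \text{ or }\ |g_X-g_j|>\chi\big)\le e^{-cN}.
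\]
\end{theorem}

For irrational $\beta$, case (i) and equidistribution confine the cluster for all times to a fraction $O(\sqrt\chi)$ of the sites, with $\chi$ arbitrarily small. For almost every $(\beta,\phi)$ both cases apply and give $|X-j|\le2\chi L/|\sin\varphi_j|$. Apart from the few starting sites where the sine is small, the cluster never travels a finite fraction of the chain. At every $\epsilon>1/2$, the quasiperiodic amplitude needed to break ergodicity thus vanishes as $L\to\infty$.

In summary, the high-energy side of the inverted edge survives at large sizes in the form of cluster localization. The cluster appears at $E_\infty$, is long lived above it, and is frozen for $\epsilon>1/2$. The proofs of Theorems \ref{t1}--\ref{t3} use only a bounded coordination number, so they hold in any dimension.

These results have limits. They localize the cluster, which for $\epsilon>1/2$ holds most of the bosons, but not the remaining gas, so they give no complete set of local integrals of motion. The infinite-time statements require energies of order $N^2$. We do not prove that eigenstates below $\epsilon=1/2$ are extended, although we conjecture that at weak disorder $1/2$ is the exact mobility edge of the cluster. Finally, the uniform and density-wave states of \cite{Yao} have energy densities $0$ and $U/2$, below the threshold value $U$. Their fate remains open.

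\section{Supplementary material}
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\subsection{Comments on energy tails and state counting}

Let $D=\binom{N+L-1}{N}\le C^N$ be the dimension and $M_r=\sum_in_i^r$. The projector on a set $\mathcal A$ of Fock states is $P_{\mathcal A}$, and $\one(\cdot)$ denotes spectral projectors. We have $\|T\|\le2JN$. The entries of $T$ have one sign, so a matrix whose entries are smaller in modulus has smaller norm. By \eqref{Em}, $N\le Cm^2$, and every power of $L$ is $e^{o(m)}$.

Define the decoupled Hamiltonian and the bottleneck by
\[
\tilde H=\sum_{j=0}^LR_jHR_j,\qquad
B=\{n:\text{the two largest occupations differ by at most }2\}.
\]
We call the range of $R_j$ block $j$. A hop from a state outside $B$ cannot change $X$, so a hop that changes $X$ has both ends in $B$. Hence
\begin{equation}
Z=P_BZP_B,\quad \|Z\|\le2JN\qquad\text{for } Z=H-\tilde H\ \text{ and }\ Z=[H,R_j].
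\label{cut}
\end{equation}
Below, $G$ stands for either $H$ or $\tilde H$. The first lemma is a variant of a bound of Arad, Kuwahara and Landau \cite{AKL}.

\begin{lemma}\label{l1}
Let $A$ be real diagonal and $V$ real symmetric, with entries of one sign and $\|V\|\le\tau$. Suppose $V$ connects only states whose $A$-values differ by at most $\Gamma$. For any $E$ and $\Delta\ge\tau$,
\[
\|\one(A+V\ge E+\Delta)\,\one(A\le E)\|,\quad
\|\one(A+V\le E-\Delta)\,\one(A\ge E)\|\ \le\ (e\tau/\Delta)^{\Delta/\Gamma}.
\]
\end{lemma}

\begin{proof}
The operator $Y(z)=e^{z(A+V)}e^{-zA}$ obeys $Y'=Ye^{zA}Ve^{-zA}$. For $z\ge0$, comparison of entries gives $\|e^{zA}Ve^{-zA}\|\le\tau e^{z\Gamma}$, so $\|Y(z)\|\le\exp(\tau e^{z\Gamma}/\Gamma)$. The first norm is at most $e^{-z\Delta}\|Y(z)\|$. Choose $e^{z\Gamma}=\Delta/\tau$. For the second norm, reverse the signs of $A$ and $V$.
\end{proof}

At finite energy density we must resolve probabilities of order $e^{-c\sqrt L}$, while $\|T\|$ is as large as the energy of the cluster. Lemma \ref{l1} alone is then too weak. The next lemma overcomes this by using the smallness of $T$ near a given Fock state.

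\begin{lemma}\label{l2}
Fix $C_1,\delta,K>0$. For large $L$, every Fock state with $\En(n)\le C_1m^2$ satisfies
\[
\langle n|\,\one(|G-\En(n)|\ge\delta m^2)\,|n\rangle\le e^{-Km}.
\]
\end{lemma}

\begin{proof}
Let $r=\lceil m\rceil$, and let $\mathcal S$ be the set of states within $r$ hops of $n$. Since $M_2(n)\le Cm^2$ and a hop changes $\sqrt{M_2}$ by at most $\sqrt2$, we have $M_2\le Cm^2$ on $\mathcal S$. Therefore, on $\mathcal S$, $|\En|\le Cm^2$ and a hop changes $\En$ by at most $Cm$. The squared entries in a row of $T$ sum to at most $2J^2(M_2+N)\le Cm^2$.

Let $V$ be the off-diagonal part of the restriction $G_{\mathcal S}$. If $n',n''\in\mathcal S$ differ by a hop on the bond $(i,i+1)$, then $n'_i\ne n_i$ or $n''_i\ne n_i$. Let $Z$ keep the entries $|V_{n''n'}|$ with $n'_i\ne n_i$. Then $|V|\le Z+Z^{\sf T}$ entrywise. A state in $\mathcal S$ differs from $n$ on at most $2r$ sites, so each column of $Z$ has at most $4r$ nonzero entries. The Cauchy-Schwarz inequality in each row gives $\|Z\|^2\le4r\,Cm^2$. Thus $\|V\|\le Cm^{3/2}$.

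Now $(G-\En(n))^r|n\rangle=(G_{\mathcal S}-\En(n))^r|n\rangle$. For fixed $\theta>0$, apply Lemma \ref{l1} to $G_{\mathcal S}$ with $\Delta=\theta m^2$. For large $m$,
\[
\|(G-\En(n))^r|n\rangle\|\le(\theta m^2)^r+2(Cm^2)^r\Big(\frac{C}{\theta\sqrt m}\Big)^{\theta m/C}\le2(\theta m^2)^r .
\]
By Markov's inequality the probability in question is at most $4(\theta/\delta)^{2r}$. Take $\theta$ small.
\end{proof}

We next count Fock states. Let $\PP$ be the uniform measure on them and $p(y)=\PP(n_1\ge y)$, so that $\Nn=Dp(m)$. We use three elementary facts. First, for a vector $k$ of nonnegative integers with sum $y$, $\PP(n_i\ge k_i\ \forall i)=p(y)$. Given this event, $n-k$ is a uniform Fock state of $N-y$ bosons. Second, for integer $0\le y\le N$,
\begin{equation}
\frac{p(y+1)}{p(y)}=\frac{N-y}{N-y+L-1}\quad
\begin{cases}\le e^{-\lambda},& y\ge\rho,\\ \ge e^{-\Lambda},& y\le(1-c_0/4)N,\end{cases}
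\label{ratio}
\end{equation}
with a constant $\Lambda$. Third, $\PP$ is the law of independent geometric variables of mean $\rho$, with weights $\propto e^{-\lambda n_i}$, conditioned on having sum $N$. By Stirling's formula, this conditioning increases probabilities by at most a factor $C\sqrt L$.

The following lemma is a quantitative form of the classical condensation argument \cite{Classical,HT}.

\begin{lemma}\label{l3}
(a) For each $j$, at least $\Nn e^{-o(m)}$ states of $F(m)$ have $n_j\ge m$.

(b) Fix $\kappa\in(1,2)$ and $\theta>0$. There is a set $\Omega$ of Fock states with $|\Omega^c|\le\Nn e^{-(\kappa-1)\lambda m+o(m)}$, on which
\begin{equation}
\En\le E_\infty+\frac U2\,(\kappa m\,n_*+\theta m^2),\qquad n_*\le\kappa m .
\label{Omega}
\end{equation}
On $\Omega\cap B$ one has $n_*\le\kappa m/2+1$.
\end{lemma}

\begin{proof}
(a) Condition on $n_j\ge y$, and let $n'$ be $n$ with $y$ bosons removed from $j$. With $N'=N-y$, the mean of $\En(n')$ is
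\[
\frac{UN'(N'-1)}{L+1}+\frac{N'}L\sum_i\mu_i\ge E_\infty-Cy .
\]
Also $\En(n)\ge\En(n')+Uy^2/2-Cy$. For $y=\lceil m\rceil+C'$ with a large integer $C'$, the conditional mean of $\En-E(m)$ is therefore at least $1$. This variable is at most $CL^2$, so it is nonnegative with probability at least $1/(CL^2)$. Finally, $p(y)\ge cp(m)$ by \eqref{ratio}.

(b) Call a site heavy if $n_i>\gamma m$, with $\gamma<1/4$ to be chosen. Let $S$ be the number of bosons on heavy sites. Put $Y_i=Un_i(n_i-1)/2+\mu_in_i$ on the other sites and $Y_i=0$ on heavy ones. Define
\[
\Omega=\Big\{S\le\kappa m,\quad \sum_iY_i\le E_\infty+\theta Um^2/4\Big\}.
\]
Heavy sites contribute at most $Un_*S/2+\bar WS$ to $\En$, which gives \eqref{Omega}. On $B$, either the second fullest site is heavy and $2n_*-2\le S$, or $n_*\le\gamma m+2$. This gives the last assertion.

If $S>\kappa m$, then $n$ dominates a vector with sum $\lceil\kappa m\rceil$ that is supported on at most $\kappa/\gamma+1$ sites. There are polynomially many such vectors. By \eqref{ratio}, $\PP(S>\kappa m)\le p(m)e^{-(\kappa-1)\lambda m+o(m)}$.

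For the other condition, use the independent geometric variables and let $z=\lambda/(2U\gamma m)$. For large $m$ we have $z|Y_i|\le\lambda n_i/2$. The discarded values are positive, so $\mathbb EY_i\le U\rho^2+\rho\mu_i$. From $e^x\le1+x+x^2e^{|x|}$ we get $\mathbb Ee^{zY_i}\le\exp(z\mathbb EY_i+Cz^2)$. Since $z^2L=O(1)$,
\[
\PP\Big(\sum_iY_i>E_\infty+\theta Um^2/4\Big)\le e^{-\lambda\theta m/(8\gamma)+o(m)} .
\]
For small $\gamma$ this is less than $p(m)e^{-\lambda m}$, because $p(m)\ge e^{-\Lambda(m+1)}$.
\end{proof}

Lemma \ref{l2} transfers these counts to eigenstates.

\begin{lemma}\label{l4}
(a) For each $j$, $\Tr[\one(G\ge E(m))\,\one(n_j\ge m)]\ge\Nn e^{-o(m)}$.

(b) Let $\Omega$ be as in Lemma \ref{l3}. If $\En\le E'-\delta m^2$ on $\mathcal A\cap\Omega$ for some fixed $\delta>0$, then
\[
\Tr[\one(G\ge E')P_{\mathcal A}]\le\Nn e^{-(\kappa-1)\lambda m+o(m)} .
\]
\end{lemma}

\begin{proof}
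Lemma \ref{l2} applies to every state of $\Omega$, by \eqref{Omega}. Hence the trace in (b) is at most $|\Omega^c|+De^{-Km}$, and we take $K=\Lambda+\lambda$.

For (a), apply Lemma \ref{l3}(a) at $(1+\theta')m$. It gives $\Nn e^{-\Lambda\theta'm-o(m)}$ states with $n_j\ge m$ and $\En\ge E(m)+\theta'Um^2$. For small $\theta'$, most of them lie in the set $\Omega$ with $\kappa=3/2$, $\theta=1$. Each of those contributes at least $1/2$ to the trace. Since $\theta'>0$ is arbitrary, (a) follows.
\end{proof}

\subsection{Details on the cluster and its lifetime}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) Take $\kappa=1+\eta$, $\theta=\eta^2/3$ and $\mathcal A=\{|n_*-m|>\eta m\}$. On $\mathcal A\cap\Omega$ we have $n_*<(1-\eta)m$, so $\En\le E(m)-\eta^2Um^2/3$ by \eqref{Omega}. Lemma \ref{l4}(b) gives
\begin{equation}
\Tr\big[\one(G\ge E(m)-\eta^2Um^2/6)\,\one(|n_*-m|>\eta m)\big]\le\Nn e^{-cm}.
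\label{size}
\end{equation}
Taking instead $\kappa=1+\eta/2$, $\theta=\eta/2$ and $\mathcal A$ the set of all states gives
\begin{equation}
\Tr\one\big(G\ge E((1+\eta)m)\big)\le\Nn e^{-cm}.
\label{shell}
\end{equation}
The number of levels above $E(m)$ is at least $\Nn e^{-o(m)}$ by Lemma \ref{l4}(a). By \eqref{size} it is at most $LDp((1-\eta)m)+\Nn\le\Nn e^{\Lambda\eta m+o(m)}$, for every $\eta$. It therefore equals $\Nn e^{o(m)}$. Dividing \eqref{size} and \eqref{shell} by this number proves (a).

(b) Let $\pi_\alpha$ be the weight of the eigenstate with energy $E_\alpha$. It does not increase with the energy, so for any operator $O$
\begin{equation}
\langle[O^\dagger,[H,O]]\rangle=\sum_{\alpha,\alpha'}|O_{\alpha'\alpha}|^2(E_{\alpha'}-E_\alpha)(\pi_\alpha-\pi_{\alpha'})\ge0 .
\label{passive}
\end{equation}
Take $O=(n_i+n_k)b_k^\dagger b_i$ with $i\ne k$, and write $x=n_i$, $y=n_k$. The interaction contributes to the double commutator the diagonal operator
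\begin{align*}
&U(x+y)^2\big[x(y+1)(y-x+1)+y(x+1)(x-y+1)\big]\\
&\qquad=U\big[-x^4-y^4+2xy(x^2+y^2)+6x^2y^2+(x+y)^3\big].
\end{align*}
Its sum over ordered pairs is at most $U[-2(L-1)M_4+(4N+8L)M_3+6M_2^2]$.

The rest of $H$ is quadratic. It contributes a number-conserving polynomial of degree at most six in the $b_l,b_l^\dagger$, with bounded coefficients, where $l$ runs over $i$, $k$ and their neighbors. Its expectation is at most $C\sum_l\langle1+n_l^3\rangle$, and the sum over pairs is at most $CL\langle M_3+L\rangle$. Hence \eqref{passive} gives
\[
\langle M_4\rangle\le C\langle M_3\rangle+CL+C\langle M_2^2\rangle/L .
\]
All energies in the mixture are $O(L)$, and $\|H-UM_2/2\|\le CL$. So $\langle M_2^2\rangle\le CL^2$. The inequality $CM_3\le M_4/2+C'L$ completes the proof.
\end{proof}

The next proof is a bottleneck argument. General quantum versions of this idea are given in \cite{Bottleneck}.

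\begin{proof}[Proof of Theorem \ref{t2}]
Take $\kappa=\sqrt2-\eta/2$ and $\theta>0$ with $\kappa^2/2+4\theta<1$. On $\Omega\cap B$, Lemma \ref{l3}(b) gives $\En\le E(m)-\theta Um^2$. With $\Pi=\one(H\ge E(m)-\theta Um^2/2)$, Lemmas \ref{l4}(b) and \ref{l3}(a) yield
\begin{equation}
\Tr\,\Pi P_B\le|F(m)|\,e^{-(\kappa-1)\lambda m+o(m)} .
\label{neck}
\end{equation}
All but a fraction $e^{-cm}$ of $F(m)$ lies in $\Omega$. For such $n$, Lemma \ref{l2} gives $\|(1-\Pi)|n\rangle\|\le e^{-m}$. We may therefore replace $e^{-iHt}|n\rangle$ by $\psi_n(t)=e^{-iHt}\Pi|n\rangle$. Put $j=X(n)$. By \eqref{cut},
\[
\sup_{|t|\le t_*}\|(1-R_j)\psi_n(t)\|^2\le e^{-2m}+2JN\int_{-t_*}^{t_*}\|P_B\psi_n(t)\|^2\,dt .
\]
Since $\Pi$ commutes with $H$, we have $\sum_n\|P_B\psi_n(t)\|^2\le\Tr\Pi P_B$ at every $t$. By \eqref{neck}, the average of the last term is at most $e^{-\eta\lambda m/2+o(m)}$. The statement on $n_*$ follows from the same replacement and the same trace inequality, applied to the two projectors in \eqref{size}.
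\end{proof}

\subsection{Details on eigenstates and level statistics}

From now on $m=\sqrt\epsilon N$ with $\epsilon>1/2$. On $B$ we have $n_*\le N/2+1$. Since $M_2\le Nn_*$, this gives $\En\le UN^2/4+CN$ on $B$. Lemma \ref{l1}, with $\tau=2JN$, $\Gamma=UN+2\bar W$ and $\Delta=aUN^2-CN$, yields
\begin{equation}
\|P_B\,\one(G\ge E(m))\|\le\zeta:=C^NN^{-aN}.
\label{barrier}
\end{equation}
In any state with $\langle G\rangle\ge E(m)$ we also have
\begin{equation}
\langle n_*\rangle\ge\langle M_2\rangle/N\ge\epsilon N-C .
\label{occ}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
We start with a Wegner-type estimate \cite{Wegner}. Fix distinct sites $j,k\ge1$ and write $\xi_j=v+u$, $\xi_k=v-u$. Let $f$ be the difference between the $\alpha$th level of $\tilde H$ in block $j$ and the $\alpha'$th level in block $k$. The operator $\partial_u\tilde H=n_j-n_k$ is at least $1$ in block $j$ and at most $-1$ in block $k$. By the min-max principle, $f$ increases with slope at least $2$. The density of $(u,v)$ is $1/(2w^2)$ on its support, and $|v|\le w$. So $|f|\le\delta$ has probability at most $\delta/w$.

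Choose $\delta=we^{-N}/D^2\ge C^{-N}$. With probability at least $1-e^{-N}$, all levels of different blocks $j,k\ge1$ are more than $\delta$ apart. We assume this event in (a) and (b).

(a) If $H\psi=E\psi$ with $E\ge E(m)$, then \eqref{cut} and \eqref{barrier} give $\|(\tilde H-E)\psi\|\le2JN\zeta$ and $\|R_0\psi\|\le\zeta$. At most one block $j\ge1$ has a level within $\delta/2$ of $E$. Inverting $\tilde H-E$ on the others gives
\[
\|(1-R_j)\psi\|\le\zeta+4JN\zeta/\delta\le C^NN^{-aN}.
\]

To see that each $j$ occurs, consider the Fock states with $y>N/2$ bosons on $j$ and the rest on one other site. Their energies cover the range up to $E_{\max}$ in steps of at most $CN$, and each has energy spread at most $2JN$. For large $C$, any subinterval of width $CN$ carries at least half the weight of one of them. If no eigenstate in it belonged to $j$, this weight would be at most $D(C^NN^{-aN})^2$.

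(b) Apply (a) with $\epsilon'=(\epsilon+1/2)/2$, for which the exponent is $a/2$. By Lemma \ref{l1}, the component of $|n\rangle$ below $E(\sqrt{\epsilon'}N)$ has norm at most $C^NN^{-aN/2}$. For each eigenstate $\psi$ above this energy, either $\|(1-R_j)\psi\|$ or $|\langle\psi|n\rangle|$ obeys the same bound, according to whether $\psi$ belongs to $j$. Summing over at most $D$ eigenstates gives the first inequality, uniformly in $t$. The second follows from it and \eqref{occ}.

(c) Call a pair of levels of $\tilde H$ from different blocks $j,k\ge1$ \emph{close} if $|\xi_j|,|\xi_k|\le w/2$, both levels exceed $E(m)+2wN$, and they differ by at most $awN$.

Each block $j\ge1$ has at least $\Nn e^{-o(N)}$ levels above $E(m)+2wN$. This is Lemma \ref{l4}(a) at $m+C$, because $n_j\ge m>N/2$ implies $X=j$. By \eqref{shell}, most of these levels lie below $E((1+\eta)m)$. Fix $\eta$ so small that $L/4$ cells of width $awN$ cover this range. Each block then has a cell that contains $\Nn e^{-o(N)}$ of its levels. With probability tending to one, at least $L/3$ sites have $|\xi_j|\le w/2$, and two of them must share their cell. So the mean number of close pairs is at least $\Nn^2e^{-o(N)}$.

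Starting from a close pair, vary $u$ by at most $w/2$. The disorder stays in its support and both levels stay above $E(m)+1$. By \eqref{occ}, $\langle n_j-n_k\rangle\ge4aN-C$ for the level in block $j$, and symmetrically for block $k$. The slope of $f$ thus lies in $[4aN,2N]$, and $f$ vanishes within a distance $w/4$ of the starting point. Consequently $|f|\le s/(2\Nn)$ on a $u$-interval of length $s/(2N\Nn)$.

Given the other variables, $u$ is uniform on a segment of length at most $2w$. Hence, for each pair of labels,
\[
{\rm Prob}\Big(|f|\le\frac s{2\Nn},\ \text{both levels above }E(m)+1\Big)\ge\frac{s}{4wN\Nn}\,{\rm Prob}(\text{close}).
\]
Summing over pairs proves the claim for $\tilde H$. Finally, count the levels of $H$ and $\tilde H$ from the top. By \eqref{cut} and \eqref{barrier}, $|\langle H-\tilde H\rangle|\le2JN\zeta^2$ on the spectral subspace of either operator above $E(m)$. By the min-max principle, each level of $\tilde H$ above $E(m)+1$ is within $2JN\zeta^2\ll s/\Nn$ of the level of $H$ with the same index.
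\end{proof}

For $\epsilon<1/2$, not every state of $F(m)$ keeps its fullest site. Put $\lfloor N/2\rfloor+1$ bosons on one site and the rest on a neighbor. This state has $\En=UN^2/4+O(N)$ and so belongs to $F(m)$. One hop changes $X$ and has a matrix element of modulus at least $JN/2$, while $\|(H-\En(n))^2|n\rangle\|\le CN^2$. By Taylor's formula, $X$ has changed at $t=c/N$ with probability bounded away from zero.

\subsection{Quasiperiodic potential -- confinement at all times}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\vartheta=\phi$ in case (i) and $\vartheta=2\pi\beta$ in case (ii), and let $Q=\sum_ig_in_i$. Then $\partial_\vartheta\tilde H$ equals $-WQ$ and $-WLQ$, respectively. We call a quantity \emph{negligible} if it is at most $N^{-cN}$.

\emph{Step 1: resonant levels have nearly equal slopes.} Each block $\tilde H_j$ is a Hermitian trigonometric polynomial in $\vartheta$ of degree at most $L$. By Rellich's theorem \cite{Kato}, its eigenvalues and an orthonormal eigenbasis can be chosen real analytic on $[0,2\pi]$. We use this basis below.

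Let $f$ be the difference of two such eigenvalues, from blocks $j$ and $k$. If $f(\vartheta)=x$, then
\[
\det\big(\tilde H_j(\vartheta)\otimes1-1\otimes\tilde H_k(\vartheta)-x\big)=0 .
\]
The determinant is a trigonometric polynomial of degree at most $LD^2$. It is nonzero at $\vartheta=0$ except for finitely many $x$. For all other $x$, the equation $f=x$ has at most $2LD^2$ solutions. Changing variables,
\[
\big|\{|f|\le\delta,\ |f'|\ge1\}\big|\le\int_{|f|\le\delta}|f'|\,d\vartheta=\int_{-\delta}^{\delta}\#\{f=x\}\,dx\le4LD^2\delta .
\]
Choose $\delta=e^{-N}/(LD^4)$ and sum over at most $D^2$ pairs. The exceptional set has measure at most $4e^{-N}$. By the Borel-Cantelli lemma, almost every $\vartheta$ avoids it for all large $L$. The Hellmann-Feynman formula then gives, for basis vectors $\psi,\psi'$ from different blocks,
\begin{equation}
|\langle Q\rangle_\psi-\langle Q\rangle_{\psi'}|\ge1/W\quad\Longrightarrow\quad|E_\psi-E_{\psi'}|>\delta .
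\label{slope}
\end{equation}

\emph{Step 2: the slope usually reveals the position of the cluster.} Let $\sigma=\chi/24$ and $y=\lceil(1-\eta)m\rceil$. We take $\eta$ so small that $y>N/2$ and $\epsilon'=\epsilon(1-\eta^2/3)>1/2$. Put
\[
q_k=yg_k+\frac{N-y}L\sum_ig_i .
\]
Given $n_k\ge y$, the remaining $N-y$ bosons are uniformly distributed. Compare them with independent geometric variables of mean $(N-y)/L$. Chernoff's bound gives
\[
\PP(n_k\ge y,\ |Q-q_k|>\sigma N)\le p(y)\,C\sqrt L\,e^{-c_1N},
\]
with $c_1>0$ independent of $\eta$. Since $p(y)\le Cp(m)e^{\Lambda\eta m}$, we also require $\Lambda\eta<c_1/2$.

Let $\mathcal A$ be the union of these $L$ events and of $\{n_*<y\}$. Let $\Pi=\one(\tilde H\ge E(\sqrt{\epsilon'}N))$, which is the spectral projector in \eqref{size}. Together with \eqref{size}, the last estimate gives $\Tr\Pi P_{\mathcal A}\le\Nn e^{-cN}$. Moreover $\Pi R_0=0$, because these projectors commute and \eqref{barrier} holds at $\epsilon'$.

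Call a basis vector $\psi$ in the range of $\Pi$ \emph{regular} if $\|P_{\mathcal A}\psi\|^2\le\sigma$, and split $\Pi=\Pi_{\rm reg}+\Pi_{\rm irr}$ accordingly. Then
\begin{equation}
\Tr\Pi_{\rm irr}\le\Nn e^{-cN}/\sigma .
\label{irr}
\end{equation}
A regular vector in block $k$ has $|\langle Q\rangle_\psi-q_k|\le3\sigma N$, since $|Q-q_k|\le2N$ everywhere and $|Q-q_k|\le\sigma N$ on the part of block $k$ outside $\mathcal A$.

\emph{Step 3: dynamics.} Let $R_{\rm far}$ be the sum of $R_0$ and of all $R_k$ with $|g_k-g_j|>\chi$. Take regular vectors $\psi$ in block $j$ and $\psi'$ in such a block $k$. Their values of $\langle Q\rangle$ differ by at least $\chi N/2-6\sigma N=\chi N/4$, so \eqref{slope} applies. For every $t$,
\[
(E_{\psi'}-E_\psi)\langle\psi'|e^{-iHt}|\psi\rangle=\langle\psi'|[\tilde H-H,e^{-iHt}]|\psi\rangle .
\]
The right-hand side is negligible by \eqref{cut} and by \eqref{barrier} at $\epsilon'$. Since $D$ and $1/\delta$ are at most $C^N$, the operator $R_{\rm far}\Pi_{\rm reg}e^{-iHt}\Pi_{\rm reg}R_j$ has negligible Hilbert-Schmidt norm, uniformly in $t$.

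Let $P_j$ project on the states of $F(m)$ with $X=j$. Choose $\epsilon>\epsilon_1>\epsilon_2>\epsilon'$. By Lemma \ref{l1}, up to negligible errors, the range of $P_j$ lies in $\{H\ge E(\sqrt{\epsilon_1}N)\}$. This subspace is invariant under the evolution. In the same sense it lies in $\{H_0\ge E(\sqrt{\epsilon_2}N)\}$, which lies in the range of $\Pi$. Hence $e^{-iHt}P_j-\Pi e^{-iHt}\Pi P_j$ is negligible, uniformly in $t$. Splitting both factors $\Pi$ gives
\[
\|R_{\rm far}e^{-iHt}P_j\|_{\rm HS}\le2\sqrt{\Tr\Pi_{\rm irr}}+N^{-cN}.
\]
The averaged probability in the theorem is the square of the left-hand side divided by $\Tr P_j$. Lemma \ref{l3}(a) gives $\Tr P_j\ge\Nn e^{-o(N)}$, and \eqref{irr} completes the proof.
\end{proof}

\end{document}
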